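# A guaranteed pair production rate for a light fermiophobic Higgs boson at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mechanisms used so far to produce a light fermiophobic Higgs boson ($h_f$) can all be suppressed at once: $Vh_f$ by large $\tan\beta$, and $H^\pm h_f$, $A^0h_f$ by heavy partners $H^\pm$, $A^0$. We show that vector boson fusion, $qq'\to qq'h_fh_f$, covers this region. We prove at tree level, for arbitrary parton densities, that its mass spectrum is at least the Standard Model single Higgs cross-section times an explicit factor. This factor contains no scalar self-coupling, and it increases with both $\tan\beta$ and the partner masses. For $\tan\beta\ge20$ and $m_{h_f}\le80$ GeV the bound at 13 TeV rises from 5.6 fb for 400 GeV partners to 10 fb for 700 GeV partners. Together with $H^\pm h_f$ production, it guarantees about 8 fb of double $h_f$ production at 14 TeV for every common partner mass above 200 GeV.

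## 1 Introduction

The Two Higgs Doublet Model (2HDM) of Type I [1] can contain a scalar $h_f$ with no tree-level coupling to fermions. A light $h_f$ decays mostly to photons. Its coupling to vector bosons ($V=W^\pm,Z$) is proportional to $\cos\beta$, so the conventional production channels fail at large $\tan\beta$.

Akeroyd and Díaz [2] observed that Drell–Yan processes such as $qq'\to H^\pm h_f$ survive in this limit, and give four photons through $H^\pm\to W^\pm h_f$. The idea was extended to the LHC in [3]. CDF used it to exclude a region extending to $m_{H^\pm}=170$ GeV [4]. Later work has treated inclusive diphotons [5], four photons with one or two vector bosons [6,7], and merged photon pairs [8]. The same production channels, with $b\bar b$ decays of the light scalar, give a projected reach of about 560 GeV in the partner mass [9].

All these rates fall steeply with the masses of $H^\pm$ and $A^0$. Ref. [5] lists heavy partners as a way of evading its limits, and tree-level unitarity allows masses up to about 700 GeV [10]. Gluon fusion to $h_fh_f$ [11] does not fill the gap, because it relies on trilinear couplings which can be small.

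In this paper we fill it with the process $qq'\to qq'h_fh_f$. It proceeds through the quartic vertex $h_fh_fVV$, which contains no mixing angle, and it yields two $h_f$ without a cascade.

The closest earlier work concerns invisible scalars in the inert doublet model, where the analogous process has been simulated [12,13,14]. Dutta et al. [13] noted that partner exchange interferes destructively with the quartic vertex, and found a better reach for heavier partners. A similar spoiled cancellation enhances Higgs pair production in composite models [15]. Our contribution is the application to $h_f$ and an analytic lower bound, eq. (7). The bound uses exact kinematics and holds for all self-couplings allowed by stability.

Section 2 collects the couplings, and Section 3 states and proves the bound. Section 4 evaluates it for the LHC, and Section 5 concludes.

## 2 The Fermiophobic Model

We use the CP-conserving potential of [2], in which only $\Phi_2$ couples to fermions. For real neutral fields $\Phi_i^0=\phi_i/\sqrt2$ it is

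$$
V=-\tfrac12\mu_1^2\phi_1^2-\tfrac12\mu_2^2\phi_2^2-\mu_{12}^2\phi_1\phi_2+\tfrac14\left(\lambda_1\phi_1^4+\lambda_2\phi_2^4+\lambda_{345}\phi_1^2\phi_2^2\right), \tag{1}
$$

with $\lambda_{345}=\lambda_3+\lambda_4+\lambda_5$. The vacuum expectation values are $v_1=v\cos\beta$ and $v_2=v\sin\beta$, where $v=246.2$ GeV.

Fermiophobia ($\cos\alpha=0$) means that $\phi_1$ and $\phi_2$ do not mix, i.e. $\mu_{12}^2=\lambda_{345}v_1v_2$. Then $h_f=\phi_1-v_1$, while $H^0=\phi_2-v_2$ is the observed boson with $m_H=125$ GeV. We write $m_h$ for $m_{h_f}$ and take $m_h\le100$ GeV. The partner of $h_f$ is denoted by $Y$, with $Y=H^\pm$ for $V=W^\pm$ and $Y=A^0$ for $V=Z$.

| $h_fVV$ | $H^0VV$ | $h_fYV$ | $h_fh_fVV$ |
|---|---|---|---|
| $\cos\beta$ | $\sin\beta$ | $\sin\beta$ | 1 |

*Table 1: Mixing angle factors in the gauge couplings.*

Differentiating eq. (1) at the minimum gives

$$
m_h^2=2\lambda_1v_1^2+\lambda_{345}v_2^2,\qquad g_{Hh_fh_f}=\lambda_{345}v_2,\qquad g_{h_fh_fh_f}=6\lambda_1v_1 . \tag{2}
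$$

Consider $VV\to h_fh_f$ at invariant mass $M$. The $s$-channel exchange of $H^0$ and $h_f$ multiplies the quartic vertex by $1+S$, where

$$
S=\frac{m_h^2-2\lambda_1v_1^2}{M^2-m_H^2}+\frac{6\lambda_1v_1^2}{M^2-m_h^2}. \tag{3}
$$

Stability requires $\lambda_1\ge0$, and the coefficient of $\lambda_1$ in eq. (3) is non-negative for $M^2\ge\frac32m_H^2$. Hence

$$
S\ge\frac{m_h^2}{M^2-m_H^2}\qquad\text{for } M\ge160\text{ GeV}. \tag{4}
$$

Thus the self-couplings can only reinforce the quartic vertex.

A heavy $H^\pm$ does not spoil the photonic decay. The amplitude for $h_f\to\gamma\gamma$ is proportional to $\cos\beta\,(F_W+\eta F_S)$ [16]. The standard loop functions obey $F_W\le-7$ and $0<F_S\le0.34$ for $m_{H^\pm}\ge400$ GeV. By eq. (2), the $h_fH^+H^-$ coupling (eq. (12) of [7]) gives

$$
\eta=1+\frac{2\lambda_1v^2-(1+\sin^2\beta)\,m_h^2}{2m_{H^\pm}^2\sin^2\beta}. \tag{5}
$$

Unitarity implies $\lambda_1\le4\pi/3$ [10], so $\eta\le2.6$ for $\tan\beta\ge20$ and $m_{H^\pm}\ge400$ GeV. The photonic width is then at least three quarters of its $W$-loop value. As in [2], we assume that fermiophobia is maintained at loop level.

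## 3 The Production Process

Consider $q(k_1)\,q'(k_2)\to q(k_3)\,q'(k_4)\,h_f(p_1)\,h_f(p_2)$ with massless quarks or antiquarks. We use the usual definition of vector boson fusion [17], in which annihilation graphs and identical-quark interference are omitted. Let

$$
q_1=k_1-k_3,\quad q_2=k_2-k_4,\quad Q_i^2=-q_i^2,\quad P=p_1+p_2,\quad M^2=P^2 .
$$

The quark currents $J_1,J_2$ satisfy $J_i\cdot q_i=0$.

The amplitude for a Standard Model (SM) Higgs boson of mass $M$ is $C\mathcal A_0$. Here $\mathcal A_0=J_1\cdot J_2$, and $C$ is a constant divided by $(Q_1^2+m_V^2)(Q_2^2+m_V^2)$. The amplitude for $h_fh_f$ is $C\mathcal A/v$, with

$$
\begin{aligned}
\mathcal A=(1+S)\mathcal A_0&-2\sin^2\beta\left[\frac{(J_1\cdot p_1)(J_2\cdot p_2)}{m_Y^2-t}+(p_1\leftrightarrow p_2)\right]\\
&-2\cos^2\beta\left[\frac{(J_1\cdot p_1)(J_2\cdot p_2)+m_V^2\mathcal A_0}{m_V^2-t}+(p_1\leftrightarrow p_2)\right]
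\end{aligned} \tag{6}
$$

and $t=(q_1-p_1)^2$. The brackets come from $Y$ and $V$ exchange. As a check, setting $S=\cos\beta=0$ and $m_Y=m_h$ gives the gauge-invariant amplitude of scalar QED.

Define

$$
\beta_h=\sqrt{1-4m_h^2/M^2},\qquad \Delta=m_Y^2-m_h^2,\qquad \Sigma=2\Delta+\tfrac43(M^2-m_h^2).
$$

Our main result is the following. For $M\ge\max(160\text{ GeV},2m_h)$ and $M^2\le8\Delta$, the tree-level cross-sections for $WW$ and $ZZ$ fusion each satisfy

$$
\boxed{\;\frac{d\sigma(h_fh_fjj)}{dM^2}\ \ge\ \frac{\beta_h}{32\pi^2v^2}\;\sigma_{\rm SM}(M)\,\big[\max(R,0)\big]^2\;} \tag{7}
$$

where $\sigma_{\rm SM}(M)$ is the SM fusion cross-section for a narrow Higgs boson of mass $M$, and

$$
R=\frac{m_h^2}{M^2-m_H^2}+\sin^2\beta\;\frac{2\Delta}{\Sigma}\;g\!\left(\frac{\Sigma}{m_V^2}\right)-6\cos^2\beta,
\qquad g(z)=1-2\,\frac{z\ln z-z+1}{(z-1)^2}. \tag{8}
$$

The function $g$ increases from $g(1)=0$ to $g(\infty)=1$, as eq. (21) below shows. Therefore $R$ increases with both $m_Y$ and $\tan\beta$. Eq. (7) becomes an equality in the formal limit $m_Y,\tan\beta\to\infty$ at fixed $\lambda_1$.

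We prove eq. (7) for each helicity configuration and each partonic energy $\sqrt{\hat s}$. It then holds at any collider energy, for any non-negative parton densities whose factorization scale depends only on $M$ and $\hat s$. There are four steps.

**(i) Reduction to an average.** Let $\langle\dots\rangle$ denote the average over the direction of $p_1$ in the rest frame of $P$. The phase space of the identical pair is $\beta_h\,dM^2/32\pi^2$ times this average. What remains is the three-body phase space $d\Phi_3$ of single Higgs production. The Cauchy–Schwarz inequality gives

$$
\frac{d\hat\sigma}{dM^2}\ge\frac{\beta_h}{32\pi^2v^2}\,\hat\sigma_{\rm SM}\,r^2,\qquad
r=\frac{\int d\Phi_3\,|C|^2\,{\rm Re}\big(\mathcal A_0^*\langle\mathcal A\rangle\big)}{\int d\Phi_3\,|C|^2\,|\mathcal A_0|^2}. \tag{9}
$$

It suffices to show that $r\ge R$.

**(ii) The angular average.** Put

$$
\nu=q_1\cdot q_2=\tfrac12(M^2+Q_1^2+Q_2^2),\qquad X^2=\nu^2-Q_1^2Q_2^2 .
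$$

From $Q_1Q_2\le\nu-M^2/2$ and $1-\beta_h\ge2m_h^2/M^2$ we obtain

$$
M^2/2\le X\le\nu,\qquad \nu(1-\beta_h)\ge m_h^2 .
$$

For an exchanged particle of mass $m$, write $\Delta_m=m^2-m_h^2$ and $D_0=\Delta_m+\nu$. Then $D\equiv m^2-t=D_0-Xx$, where $x=\beta_h\cos\theta$ is uniform on $[-\beta_h,\beta_h]$. Note that $D_0\ge m^2+\beta_h\nu$, and so $D\ge m^2$.

The moments $I_n=\langle x^n/D\rangle$ obey

$$
D_0I_0-XI_1=1,\quad D_0I_1=XI_2,\quad XI_1=\ell_1,\quad X(3I_2-\beta_h^2I_0)=2\beta_h\ell_2. \tag{10}
$$

Here $\ell_n$ is the Legendre function of the second kind at $w=D_0/(\beta_hX)>1$. Heine's formula $\ell_n=\int_0^\infty du\,(w+\sqrt{w^2-1}\cosh u)^{-n-1}$ and the series $\ell_1=\sum_{k\ge1}w^{-2k}/(2k+1)$ imply

$$
0<\ell_2\le\frac{\ell_1}{w+\sqrt{w^2-1}},\qquad \ell_1\le\frac1{3(w^2-1)}. \tag{11}
$$

We also have $0\le I_1,I_2\le I_0\le1/m^2$.

Lorentz invariance and current conservation give

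$$
4\big\langle (J_1\cdot p_1)(J_2\cdot p_2)/D\big\rangle=E\,\mathcal A_0+B\,(J_1\cdot P)(J_2\cdot P).
$$

The crossed term has the same average. Transverse currents fix $E$. To fix $B$, take $q_{1,2}=(\omega_{1,2},0,0,\pm q)$ and $J_{1,2}=(q,0,0,\pm\omega_{1,2})$. Then $\mathcal A_0=\nu$, $J_i\cdot P=X$ and

$$
4(J_1\cdot p_1)(J_2\cdot p_2)=X^2-M^2Xx+(M^2\nu-X^2)x^2 .
$$

The result is

$$
\begin{aligned}
E&=\tfrac12M^2(\beta_h^2I_0-I_2),\\
X^2B&=X^2(I_0-I_2)-M^2XI_1+\tfrac12M^2\nu\,(3I_2-\beta_h^2I_0).
\end{aligned} \tag{12}
$$

The coefficient $B$ is non-negative. Indeed, using $X^2\ge M^2X/2$ in the first term and $\nu\ge X$ in the last,

$$
X^2B\ge\tfrac12M^2X\left[\frac{4m_h^2}{M^2}I_0+2\,\frac{D_0-X}{X}\,I_1\right]\ge0,
$$

because $D_0-X\ge-m_h^2$, $I_1\le I_0$ and $X\ge M^2/2$.

Eqs. (10) and (12) also give

$$
K_m\equiv1-E-\nu B=\Delta_m(I_0+\gamma I_1)+\frac{Q_1^2Q_2^2}{X^2}\left(\ell_1-\frac{\beta_hM^2}{X}\ell_2\right), \tag{13}
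$$

where $\gamma=(\nu-M^2)/X\ge-M^2/2X\ge-1$. We bound $K_m$ for the two exchanges in turn.

- *Exchange of $Y$.* Since $\Delta\ge M^2/8$, we have $D_0\ge5M^2/8$ and $D_0^2-\beta_h^2X^2\ge\Delta^2+2\Delta\nu\ge9M^4/64$. Thus $w+\sqrt{w^2-1}\ge M^2/(\beta_hX)$, and the last term of eq. (13) is non-negative by eq. (11).

  The first term is at least $\Delta\langle(1-M^2x/2X)/D\rangle$. The weight $1-M^2x/2X$ is non-negative and has unit mean. The weighted mean of $D$ is $D_0+\beta_h^2M^2/6$. Jensen's inequality therefore gives

$$
K_Y\ge\frac{\Delta}{D_0+\beta_h^2M^2/6}=\frac{2\Delta}{\Sigma+Q_1^2+Q_2^2}. \tag{14}
$$

- *Exchange of $V$.* Since $w\ge\nu/X$, we have $w^2-1\ge Q_1^2Q_2^2/X^2$. Also $\beta_hM^2\ell_2/X\le2\ell_1$. By eq. (11), the last term of eq. (13) is at least $-1/3$.

  The first term is non-negative if $m_h\le m_V$. Otherwise we use $D_0\ge\nu/2$, which gives $\gamma I_1\le\nu I_2/D_0\le2I_0$. For $m_h\le100$ GeV it follows that

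$$
K_V-4m_V^2I_0\ge-\tfrac{13}{3}-3\max\left(\frac{m_h^2}{m_V^2}-1,\,0\right)>-6. \tag{15}
$$

Collecting the terms of eq. (6), we find

$$
\langle\mathcal A\rangle=F\mathcal A_0+\widetilde B\,\big[\nu\mathcal A_0-(J_1\cdot P)(J_2\cdot P)\big]. \tag{16}
$$

Here $\widetilde B=\sin^2\beta\,B_Y+\cos^2\beta\,B_V\ge0$ and

$$
F\ge S+\sin^2\beta\,\frac{2\Delta}{\Sigma+Q_1^2+Q_2^2}-6\cos^2\beta. \tag{17}
$$

At fixed $M$, both $F$ and $\widetilde B$ depend only on $Q_1^2$ and $Q_2^2$.

**(iii) The second term of eq. (16) cannot lower $r$.** Choose units with $\hat s=1$, and spinors with $\langle12\rangle=[21]=1$. After rephasing and a rotation about the beam axis,

$$
|3\rangle=a|1\rangle+Q_1|2\rangle,\qquad |4\rangle=Q_2|1\rangle+b|2\rangle,\qquad c\equiv\langle34\rangle=ab-Q_1Q_2,
$$

with $a$ complex and $b\ge0$. The phase space is proportional to $dQ_1^2\,dQ_2^2\,db^2\,d^2a\;\delta(P^2-M^2)$. The mass-shell condition reads

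$$
2\nu=1-|a|^2-b^2+|c|^2 .
$$

Put $y=1-b^2$, $y_\pm=\nu\pm X$ and $\zeta=(1-y_+/y)(1-y_-/y)$. Completing the square in $a$ solves the condition:

$$
a=\sqrt\zeta\,e^{i\psi}-\frac{Q_1Q_2\,b}{y},\qquad c=b\sqrt\zeta\,e^{i\psi}-\frac{Q_1Q_2}{y},\qquad
d\Phi_3\propto dQ_1^2\,dQ_2^2\,\frac{dy}{y}\,d\psi. \tag{18}
$$

The range is $y_+\le y\le1$. The other branch, $y\le y_-$, is excluded by $2k_1\cdot P=y-Q_1^2>0$, since $y_-\le Q_1^2$.

For equal helicities, $J_1=\langle3|\gamma|1]$ and $J_2=\langle4|\gamma|2]$. Then

$$
\mathcal A_0=2c,\qquad J_1\cdot P=a-bc,\qquad J_2\cdot P=b-a^*c .
$$

For opposite helicities $J_2$ is replaced by $J_2^*$, and $\mathcal A_0=2ab$. The other two configurations are complex conjugates of these. Eliminating $\nu$ with the mass-shell condition, we get

$$
{\rm Re}\,\mathcal A_0^*\big[\nu\mathcal A_0-(J_1\cdot P)(J_2\cdot P)\big]=-2Q_1Q_2\times
\begin{cases}(1+|c|^2)\,{\rm Re}\,c&\text{equal},\\ b\,(b^2+|a|^2)\,{\rm Re}\,a&\text{opposite}.\end{cases} \tag{19}
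$$

Both $a$ and $c$ have the form $z=\rho e^{i\psi}-\rho_0$ with $\rho_0\ge0$. For $k\ge0$, the $\psi$ average of $(k+|z|^2)\,{\rm Re}\,z$ is $-\rho_0(k+2\rho^2+\rho_0^2)\le0$. So eq. (19) has a non-negative average at fixed $Q_1^2$, $Q_2^2$ and $y$.

It follows that $r\ge\overline F$, where the bar denotes the mean over SM single Higgs events.

**(iv) The distribution of virtualities.** By eq. (18), SM events have a density in $(Q_1^2,Q_2^2)$ proportional to $|C|^2G$, where

$$
G=\frac14\int_{y_+}^1\frac{dy}{y}\int\frac{d\psi}{2\pi}\,|\mathcal A_0|^2=\varphi(y_+)+y_-\,\chi(y_+),\qquad
\varphi(y)=-(1+y)\ln y-2(1-y). \tag{20}
$$

Here $\chi=-\ln y$ for equal helicities and $\chi=\varphi$ for opposite helicities. To check this, note that the $\psi$ averages of $|c|^2$ and $|ab|^2$ are

$$
(1-y)\zeta+\frac{y_+y_-}{y^2}\qquad\text{and}\qquad(1-y)\zeta+\frac{y_+y_-(1-y)^2}{y^2}.
$$

The function $\varphi$ is familiar from the effective $W$ approximation [18], but eq. (20) is exact. On $0<y\le1$ we have

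$$
y\varphi'(y)=y-1-y\ln y\le0,\qquad (y\varphi')'=-\ln y,\qquad \chi'\le0,\qquad\chi\le-\ln y .
$$

Fix $Q_1^2$ and put $\omega=Q_2^2/y_+$. The quadratic equation for $y_+$ becomes $y_+=Q_1^2+M^2/(1-\omega)$. Thus $\omega$, $y_+$ and $Q_2^2$ increase together.

Let $\partial$ be the derivative with respect to $Q_1^2$ at fixed $Q_2^2$. The last relation and $y_++y_-=2\nu$ give

$$
(\partial y_+)\,dQ_2^2=y_+\,d\omega,\qquad(\partial y_-)\,dQ_2^2=\omega\,dy_+ .
$$

Therefore

$$
(\partial G)\,dQ_2^2=(\varphi'+y_-\chi')\,y_+\,d\omega+\chi\,\omega\,dy_+\ \le\ d\big[\omega\,y_+\varphi'(y_+)\big].
$$

The bracket is non-positive and vanishes at both ends of the range, $\omega=0$ and $y_+=1$. Also $G=0$ at $y_+=1$, so the moving endpoint does not contribute. Integration by parts gives

$$
\partial\int\frac{G\;dQ_2^2}{(Q_2^2+m_V^2)^2}\ \le\ \int\frac{2\,\omega\,y_+\varphi'(y_+)}{(Q_2^2+m_V^2)^3}\,dQ_2^2\ \le\ 0 .
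$$

The density of $Q_1^2$ is thus the normalized density $m_V^2/(Q_1^2+m_V^2)^2$ times a non-increasing function. The same holds for $Q_2^2$ by symmetry. By Chebyshev's integral inequality, such a factor can only lower the mean of an increasing function. Hence

$$
\overline{\left(\frac{Q_i^2}{\Sigma+Q_i^2}\right)}\le\int_0^\infty\frac{m_V^2\,dQ^2}{(Q^2+m_V^2)^2}\,\frac{Q^2}{\Sigma+Q^2}=\frac{1-g(\Sigma/m_V^2)}2. \tag{21}
$$

Finally,

$$
\frac{\Sigma}{\Sigma+Q_1^2+Q_2^2}\ge1-\frac{Q_1^2}{\Sigma+Q_1^2}-\frac{Q_2^2}{\Sigma+Q_2^2}.
$$

Eqs. (4), (17) and (21) now give $r\ge\overline F\ge R$. This completes the proof of eq. (7).

## 4 Numerical Results

The only hadronic input to eq. (7) is $\sigma_{\rm SM}(M)$. Table 2 lists the 13 TeV values of the LHC Higgs Cross Section Working Group for a narrow SM-like scalar [19], rounded down. These include QCD corrections, whereas eq. (7) is a tree-level statement. QCD corrections to inclusive fusion are at the level of several per cent [17], and the numbers below carry a corresponding uncertainty.

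We set $m_A=m_{H^\pm}=m_Y$, as favoured by the $\rho$ parameter, and take $\tan\beta=20$. We use $m_V=m_Z$ in eq. (8) for both channels, which lowers $R$.

| $M$ (GeV) | 160 | 200 | 250 | 300 | 400 | 500 | 600 | 700 | 800 | 900 | 1000 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\sigma_{\rm SM}$ (pb) | 3.00 | 2.28 | 1.66 | 1.25 | 0.75 | 0.48 | 0.32 | 0.22 | 0.16 | 0.11 | 0.08 |
| $R$ | 1.14 | 0.98 | 0.90 | 0.86 | 0.78 | 0.70 | 0.63 | 0.56 | 0.50 | 0.44 | 0.40 |

*Table 2: The input cross-section, and $R$ for the example $m_h=50$ GeV, $m_Y=700$ GeV.*

Table 3 follows from the trapezoidal rule in $M$ on these eleven points. The quadrature error is at the per cent level, except near the thresholds in the last two rows, where the rule underestimates the integral. Events with $M$ outside 160–1000 GeV are discarded. In particular, the result does not rely on the decay $H^0\to h_fh_f$, which is tightly constrained [20].

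| $m_h$ (GeV) | $m_Y=400$ GeV | 480 GeV | 560 GeV | 700 GeV | $\infty$ |
|---|---|---|---|---|---|
| 10 | 5.7 | 7.3 | 8.8 | 10.9 | 19.6 |
| 50 | 6.3 | 7.9 | 9.3 | 11.4 | 20.0 |
| 80 | 5.6 | 7.1 | 8.4 | 10.4 | 18.6 |
| 100 | 4.3 | 5.6 | 6.8 | 8.6 | 16.2 |

*Table 3: Lower bound in fb on $\sigma(pp\to h_fh_fjj)$ at 13 TeV. The last column is a formal limit.*

Each entry also holds for larger $\tan\beta$, larger partner masses and higher collider energy. The dependence on $m_h$ is weak up to 80 GeV, because eq. (4) compensates for the loss of phase space. At $\tan\beta=10$ the entries fall by less than 20%.

We now compare with $pp\to H^\pm h_f$, the leading mechanism of [2]. It has the same partonic cross-section as $H^\pm A^0$, apart from a factor $\sin^2\beta$. The masses enter only through $\lambda^{3/2}$, where

$$
\lambda=\left(1-\frac{(m_1+m_2)^2}{\hat s}\right)\left(1-\frac{(m_1-m_2)^2}{\hat s}\right)\ge1-\frac{2(m_1^2+m_2^2)}{\hat s}. \tag{22}
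$$

Ref. [9] gives $\sigma(H^\pm A^0)=9.55$, $5.26$ and $3.09$ fb at 14 TeV. These are for nearly degenerate pairs of total mass $m_{\rm ref}=605$, $705$ and $805$ GeV. At a common factorization scale, eq. (22) shows that each value is

- an upper bound on $\sigma(H^\pm h_f)/\sin^2\beta$ if $m_Y+m_h\ge m_{\rm ref}$;
- a lower bound on it if $2(m_Y^2+m_h^2)\le m_{\rm ref}^2$.

For example, at $m_Y=705$ GeV and $m_h=100$ GeV, $H^\pm h_f$ gives at most 3.1 fb at 14 TeV. Fusion gives at least 8.6 fb already at 13 TeV. As a rough estimate only, extrapolating the benchmarks of [9] as $m_Y^{-4}$ gives about 3 fb for the sum of all four Drell–Yan channels at 700 GeV.

The two mechanisms depend on $m_Y$ in opposite ways, so their sum has a floor. For $m_Y\ge200$ GeV and $\tan\beta\ge20$, BR$(H^\pm\to W^\pm h_f)$ is close to 100% [7,21], and both give two $h_f$. In Table 4 we bound $H^\pm h_f$ at the upper end of each interval and fusion at the lower end.

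| $m_Y$ (GeV) | $H^\pm h_f$ | fusion, $m_h\le80$ GeV | sum, $m_h\le80$ GeV | sum, $m_h=100$ GeV |
|---|---|---|---|---|
| 200–400 | 9.5 | omitted | 9.5 | 9.5 |
| 400–480 | 5.2 | 5.6 | 10.8 | 9.5 |
| 480–560 | 3.0 | 7.1 | 10.1 | 8.6 |
| $\ge560$ | omitted | 8.4 | 8.4 | 6.8 |

*Table 4: Lower bounds in fb on double $h_f$ production at 14 TeV for $\tan\beta\ge20$. The fusion entries are the smaller 13 TeV values, minimized over the relevant rows of Table 3.*

Hence, within the stated accuracy,

$$
\sigma(pp\to h_fh_f+X)\gtrsim8\text{ fb}\qquad(m_h\le80\text{ GeV},\ \tan\beta\ge20,\ m_Y\ge200\text{ GeV}). \tag{23}
$$

The four-photon rate is this cross-section times BR$(h_f\to\gamma\gamma)^2$. For $m_Y\ge560$ GeV, fusion alone would have produced more than a thousand $h_f$ pairs in the 140 fb$^{-1}$ already recorded at 13 TeV.

These are rates before cuts. We have not studied acceptances or backgrounds, and we claim no exclusion. Electroweak loop corrections are not included, and they may be significant as $m_Y$ approaches the unitarity limit.

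If the model is also required to stay perturbative and stable up to 1 TeV, the scans of [7] find $m_Y\lesssim360$–$440$ GeV. In that range Drell–Yan production still dominates, and fusion adds about a fifth to it at 400 GeV. Eq. (23) needs no such requirement.

## 5 Conclusions

We have shown that heavy partners do not suppress the production of a light fermiophobic Higgs boson. They weaken the Drell–Yan mechanisms of [2], but they also remove the cancellation in $VV\to h_fh_f$. Eq. (7) turns this into a tree-level lower bound in terms of the SM single Higgs cross-section, valid for all scalar self-couplings allowed by stability.

At 13 TeV the bound is about 10 fb for 700 GeV partners, roughly three times the estimated Drell–Yan rate. Combined with $H^\pm h_f$, it gives a floor of about 8 fb at 14 TeV for $m_{h_f}\le80$ GeV and $\tan\beta\ge20$. An inclusive four-photon search can therefore test all partner masses above 200 GeV at once.

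The same proof applies to fusion at lepton colliders. It also applies to the inert doublet model, on setting $\cos\beta=0$ and replacing the first term of $R$ by $\lambda_{345}v^2/(M^2-m_H^2)$.
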